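\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\od}{^{\otimes d}}
\newcommand{\La}{\mathrm{L}}
\newcommand{\Ea}{\mathrm{E}}

\begin{document}

\title{Covering a Fast Robber in High-Dimensional Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the game of Covering, in which cops of speed one must occupy the vertex of a robber of speed two at the end of every round. On the grid $[n]^d$, the number of cops needed was known to lie between $n^{d/2}$ and $n^{d/2+1}$, up to constant factors. We show that the lower bound gives the right exponent as the dimension grows: $O(n^{d/2+C/\log d})$ cops suffice, where $C$ is an absolute constant. We also show that $n^{(d+1)/2+o(1)}$ cops suffice in every dimension $d\ge3$.
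\end{abstract}

\section{Introduction}

This paper asks how many slow agents are needed to stay in permanent contact with a fast one. A robber moves in a grid at speed two, cops move at speed one, and after every round some cop must be on the robber's vertex. No single cop can keep up with a robber who runs, so the cops must work in relays. They must also prepare each relay long before they know where it will take place.

It is easier to meet the robber once, at a time $T$ announced in advance. \citet{Gillott} showed that this takes $\Theta(T^{d/2})$ cops in dimension $d$. Permanent contact on the grid $[n]^d$ therefore needs at least of order $n^{d/2}$ cops. By employing a separate team for each of $O(n)$ deadlines, he showed that $O(n^{d/2+1})$ cops are enough. The factor $n$ between these bounds was left open. It raises a basic question: must the cops pay for each deadline separately, or can the same cops prepare for all of them?

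We answer this question in high dimension, where the additional deadlines turn out to be almost free. We prove that $O(n^{d/2+C/\log d})$ cops suffice for an absolute constant $C$. The exponent of Covering is thus $d/2+o(1)$ as $d\to\infty$. The constant $C$ is very large, so we complement this result with the exponent $(d+1)/2$, which improves the known upper bound in every dimension $d\ge3$. We do not determine the exact exponent for any fixed $d$.

The reason for the saving can be seen from the shape of a team preparing for a deadline. When time $t$ remains, the team fills a cube of radius $3t$ around the robber. In high dimension most of its members lie within distance $O(t/d)$ of the boundary of that cube. Deadlines more than $t/d$ apart therefore rely mainly on different cops, and one team could be shared among them. The difficulty is to bring a team into a position that suits many deadlines at once. We prepare only two teams, one for the first deadline of a window and one for the last. In each coordinate, and for each intermediate deadline, whatever one team lacks is made up to first order by a surplus of the other. The inequality of arithmetic and geometric means then shows that the two teams together can serve about $\sqrt d$ deadlines at a constant cost. Repeating this at all scales gives the result.

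\section{Related literature}

Cops and Robbers goes back to \citet{Quilliot} and \citet{NW}. \citet{Fomin} studied the version with a fast robber, and \citet{BBNS} gave a stronger lower bound on the number of cops needed to catch a sufficiently fast robber on the square grid. In those games a single capture ends the play.

Covering is the special case, with speed two and distance zero, of the spy game of \citet{Cohen18}, in which guards must always keep a fast spy within a given distance. They proved a superlinear lower bound on the square grid. \citet{Cohen20} studied a fractional relaxation, in which guards can be divided, and obtained a subquadratic fractional bound on the square grid. The idea of maintaining a density of guards that decays with the distance to the spy, which we use in Theorem~\ref{th:all}, comes from their work.

The closest paper to ours is \citet{Gillott}. Answering a question of Bollob\'as and Leader, he showed that Covering on $[n]^2$ needs $\Omega(n^{1.357})$ and $O(n^{1.999})$ cops. His Theorem~2.1 and Corollary~2.2 are the bounds quoted in the introduction. To our knowledge, $O(n^{d/2+1})$ was the best upper bound for every $d\ge3$. Our strategy for a single deadline is a continuous version of his, and we borrow his devices of chasing phantom robbers and of rotating crews.

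The main difference from this work is that our cops are not committed to a deadline in advance. They choose it gradually, in response to the robber's moves. A second difference is that we design one random cop and then extract a deterministic strategy. Random placement followed by a union bound is a standard tool in Cops and Robbers; see, for example, \citet{LuPeng}. Here it applies because the cop uses only a polylogarithmic amount of information about the robber's path.

\section{The Model}

Throughout, $|x|$ denotes the $\ell_\infty$ norm. The game is played on $[n]^d=\{1,\dots,n\}^d$. The robber is placed first, and the cops then choose their vertices. In each round the robber moves a distance at most $2$, and then each cop moves a distance at most $1$. The cops win if, after every round, one of them is on the robber's vertex. Let $f_d(n)$ be the least number of cops that can win. Our bounds are unaffected if the cops also choose the robber's starting vertex.

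A \emph{robber path} is a sequence $r(0),r(1),\dots$ in $\Z^d$ with $|r(j+1)-r(j)|\le2$, extended to real times by linear interpolation. A \emph{random cop} draws a seed and then, against any robber path, follows a trajectory $X:[0,\infty)\to\R^d$ of speed at most one. The point $X(0)$ depends only on the seed. For each integer $j\ge1$, the trajectory up to time $j$ depends only on the seed and on $r(0),\dots,r(j)$.

Let $L\ge2$ and $N\ge8L$ be integers. An \emph{$(L,N,p)$-scheme} is a random cop together with a random time $\Theta\in\{N-L+1,\dots,N\}$, subject to two conditions. First, whether $\Theta=j$ depends only on the seed and on $r(0),\dots,r(j)$. Second, for every fixed robber path with $|r(0)|\le N$ and every $T\in\{N-L+1,\dots,N\}$,
\[
\Pr\bigl(\Theta=T\text{ and }|X(T)-r(T)|\le5\bigr)\ge p .
\]

We view the space of seeds as a population of cops of total mass one. A \emph{team} is a set of seeds, which may depend on the robber's past moves. Its \emph{formation} at time $\tau$ is the measure that describes the positions $X(\tau)-r(\tau)$ of its members relative to the robber. Using fresh random numbers, we can split a team into parts, or \emph{thin} it to any smaller formation. Cops who are no longer needed stand still and have $\Theta=N$.

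One family of formations will be important. Let $h(z)=1/(2\sqrt z)$. For $t>0$, let $\mu_t$ be the measure on $\R$ with density
\[
\mu_t(x)=h(t+|x|),\qquad |x|\le3t .
\]
It has mass $\sqrt t$ on each side of the origin. We use the same symbol for a measure and its density.

\section{The Asymptotic Result}

In this section we show that the exponent of $f_d(n)$ is $d/2+O(1/\log d)$ (Theorem~\ref{th:main}). The first lemma, proved in the appendix, allows us to work with a random cop facing a fixed path.

\begin{lemma}\label{lem:round}
If an $(L,N,p)$-scheme exists in dimension $d$, then $f_d(n)=O(n^{\gamma}\log^2n)$, where $\gamma=\log(1/p)/\log L$. The implied constant may depend on $d$, $L$, $N$ and $p$.
\end{lemma}

\begin{remark}
A factor in $p$ that depends only on $d$ is harmless, because we can take $L$ large. We need only control the loss incurred at each scale.
\end{remark}

We outline the scheme before stating the theorem, which comes at the end of the construction.
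\begin{itemize}
\item A team with a deadline keeps a formation proportional to $\mu_t\od$, where $t$ is the remaining time.
\item Each time $t$ falls by a factor $J=\lfloor\sqrt d\rfloor$, the team is divided among $J$ nearby deadlines. Each new team loses only an absolute constant factor in density.
\item The division is prepared by an \emph{early} and a \emph{late} subteam. These suffice unless the robber sprints in many coordinates.
\item A third subteam bets on such sprints.
\end{itemize}

We begin with a single deadline $T$. At time $\tau$, the \emph{remaining time} is $t=T-\tau$.

\begin{lemma}\label{lem:deadline}
A team with formation $W\mu_{\bar t}\od$ at remaining time $\bar t$ can move so that, at every remaining time $t\in(0,\bar t\,]$, it contains a team with formation $W\mu_t\od$.
\end{lemma}

\begin{proof}
The coordinates move separately, so consider one of them. Let $v\in[-2,2]$ be the robber's velocity in that coordinate. Put
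\[
F_t(x)=\operatorname{sgn}(x)\bigl(\sqrt{t+|x|}-\sqrt t\,\bigr),\qquad F_t^{-1}(u)=u|u|+2u\sqrt t .
\]
The map $F_t$ sends $\mu_t$ to Lebesgue measure on $[-\sqrt t,\sqrt t\,]$. Give the cop who starts at relative position $x$ the \emph{label} $m=F_{\bar t}(x)$. Let $M$ start at $0$ and satisfy $dM/d\tau=v/(4\sqrt t)$.

Call label $m$ \emph{active} while $|m-M|\le\sqrt t$. The endpoint $M+\sqrt t$ falls at rate $h(4t)(2-v)\ge0$, and $M-\sqrt t$ rises at rate $h(4t)(2+v)\ge0$. So the intervals of active labels are nested. An active cop stays at relative position $F_t^{-1}(m-M)$, which gives the formation $\mu_t$. With $y=(m-M)/\sqrt t\in[-1,1]$, differentiation shows that his absolute velocity is
\begin{equation}\label{eq:vel}
\frac v2\,(1-|y|)-y ,
\end{equation}
which lies in $[-1,1]$.
\end{proof}

We call this the \emph{standard strategy} for the deadline $T$. The \emph{right gap} of a cop at relative coordinate $x$ is $3t-x$, and his \emph{left gap} is $3t+x$. Neither gap can increase, whatever the cop does. If he runs left at full speed, his right gap falls at rate exactly $2-v$.

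We now turn to the division of a team. From here to Lemma~\ref{lem:split}, $d$ exceeds a large absolute constant and $J=\lfloor\sqrt d\rfloor$. We are given a team with formation $W\mu_{\bar t}\od$ at time $T-\bar t$. The strategies below use only the robber's past, in continuous time, and work against any piecewise linear path of speed at most two. Rescaling space and time by a factor $s$ turns $\mu_t$ into $s^{-1/2}\mu_{st}$. We may therefore assume that $\bar t=J/4$. Put
\[
\sigma=\frac{\bar t}{d}=\frac{J}{4d},\qquad t(\lambda)=1-\lambda\sigma\quad(0\le\lambda\le1),\qquad t_k=t(k/J)=1-\frac{k}{4d}.
\]
Note that $d\sigma^2\le1/16$. We may assume that $\sigma\le1/300$.

At time $T-1$ we would like to have disjoint teams with formations of order $W\mu_{t_k}\od$, for $k=0,\dots,J-1$. It will be enough to achieve this with imagined positions. A \emph{post} for a cop at relative position $x$ is a point $x'$ such that, in each coordinate $i$, either $x_i'=x_i$, or $x_i$ and $x'_i$ have the same sign and $2.8\le|x_i|\le|x_i'|\le3$. A post for a post is again a post.

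\begin{lemma}\label{lem:post}
Let $1-\sigma\le t\le1$. Suppose that at time $T-1$ the members of a team have posts distributed as $W'\mu_t\od$. Then the team can move so that it contains a team with formation $W'\mu_{1/4}\od$ at time $T-1+t-1/4$.
\end{lemma}

\begin{proof}
Start a phantom cop at each post and let him play the standard strategy for the deadline $T-1+t$. Consider a coordinate in which the post differs from the position, say on the right. The phantom's right gap is at most $0.2$. While he is active and at least $1/2$ of the time remains, we have $y\ge\sqrt{3.6}-1>1/2$, so his velocity \eqref{eq:vel} is not positive. The real cop starts at most $0.2$ to his left. By running right he meets the phantom within time $0.2$, unless the phantom has become inactive, and he copies him from then on.
\end{proof}

Posts will be assigned one coordinate at a time. Let $\alpha$ be a finite measure on $\R$. Let $\nu$ have a positive density on an interval $[-z,z]$, with $2.8\le z\le3$, and vanish elsewhere. Write $\alpha\succeq\nu$ if the two measures agree on $(-2.8,2.8)$ and
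\[
\alpha([0,x])\ge\nu([0,x]),\qquad\alpha([-x,0])\ge\nu([-x,0])\qquad(0\le x\le z).
\]
Suppose cops are distributed as $\alpha$. The \emph{rank} of a cop at $x>0$ is $q=\alpha([0,x))+U\alpha(\{x\})$, where $U$ is an independent uniform variable on $[0,1]$. If $q\le\nu([0,z])$, assign to him the point $x'$ with $\nu([0,x'])=q$. Do the same on the left. When $\alpha\succeq\nu$, the assigned points are posts almost surely, and they are distributed as $\nu$.

We split the given team into three equal parts. The first two move as follows in each coordinate, until time $T-1$.

The \emph{late team} is thinned to $(W/6)\mu_{\bar t}\od$ and plays the standard strategy for the deadline $T$, with one change. As soon as a cop's right gap is at most $0.2$, he runs left at full speed for the rest of the period. As soon as his left gap is at most $0.2$, he runs right.

The \emph{early team} is thinned to $(W/6)\pi\od$. Here $\pi$ equals $\mu_{\bar t-\sigma}$ on $|x|\le3(\bar t-\sigma)$, and has density $h(4\bar t)$ on $3(\bar t-\sigma)<|x|\le3\bar t$. This thinning is possible because $\pi\le(1-1/d)^{-1/2}\mu_{\bar t}$ and $(1-1/d)^{-d/2}\le2$. The inner part plays the standard strategy for the deadline $T-\sigma$. Cops in the outer part, and cops who become inactive, run at full speed in the direction of the robber.

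At time $T-1$ each of these formations is $W/6$ times a product measure. Fix a coordinate, and let $\alpha^\La$ and $\alpha^\Ea$ be the corresponding factors. We describe both by one statistic of the robber's path for each side. For the right side, let
\[
S(t)=\int_{T-t}^{T-1}(2-v)\,d\tau\qquad(1\le t\le\bar t\,),
\]
which measures how far the robber falls short of a sprint to the right. Let $t^*$ be the least $t$ with $S(t)=3\sigma$, or $t^*=\bar t$ if there is none. Put
\[
S^*=S(t^*)\le3\sigma,\qquad a=h(4t^*),\qquad b=\tfrac14-a\in[0,\tfrac14].
\]
For the left side, replace $v$ by $-v$. For $\lambda\in[0,1]$, let $\ell=3t(\lambda)-2.9\in[0.09,0.1]$, and define two densities on $|x|\le3t(\lambda)$ by
\begin{align*}
\nu^\La_\lambda(x)&=h(1+|x|)+\Bigl(\frac{3\lambda\sigma b}{\ell}-25\sigma^2\Bigr)\mathbf 1_{|x|\ge2.9},\\
\nu^\Ea_\lambda(x)&=h(1-\sigma+|x|)-\Bigl(\frac{3(1-\lambda)\sigma b}{\ell}+25\sigma^2\Bigr)\mathbf 1_{|x|\ge2.9}.
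\end{align*}
In both formulas $b$ is the value for the side that contains $x$. The late team has a surplus and the early team has a deficit, and both are governed by the same number $b$.

\begin{lemma}\label{lem:two}
For every robber path and every $\lambda\in[0,1]$, we have $\alpha^\La\succeq\nu^\La_\lambda$ and $\alpha^\Ea\succeq\nu^\Ea_\lambda$.
\end{lemma}

\begin{proof}
By symmetry we consider only the right side.

\emph{The late team.} A cop who has switched to running left keeps a right gap of at most $0.2$, so he ends at a point $x\ge2.8$. He is also never to the right of his standard position while that position is active. Hence $\alpha^\La=\mu_1$ on $(-2.8,2.8)$, and
\begin{equation}\label{eq:triv}
\alpha^\La([0,x])\ge F_1(x)\qquad(0\le x\le3).
\end{equation}

We improve this near the boundary. Let $B(t)=M+\sqrt t$ be the largest active label at remaining time $t$, and let $\Lambda_t(g)=\int_0^gh(4t-z)\,dz$ be the mass that $\mu_t$ gives to right gaps at most $g$. Fix $g\in[0,0.1]$. Consider a label $m$ that is at least the final value of $M$ and satisfies
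\[
m\le B(t^*)-\Lambda_{t^*}(g+S^*).
\]
At remaining time $t^*$, the standard position of this cop has right gap at least $g+S^*$. He never switches on the left, since his label would then end below $M$. There are three cases.
\begin{itemize}
\item If he has switched by remaining time $t^*$, his true gap at that time is at least $g+S^*$, so his final gap is at least $g$.
\item If he switches later, he does so with gap $0.2$, so his final gap is at least $0.2-S^*\ge g$.
\item If he never switches, he ends in $[0,2.8)$.
\end{itemize}
All these cops therefore end in $[0,3-g]$. The final value of $M$ is $B(1)-1$, and $1=F_1(3-g)+\Lambda_1(g)$. So
\begin{equation}\label{eq:surplus}
\alpha^\La([0,3-g])\ge F_1(3-g)+\Sigma(g),
\end{equation}
where
\[
\Sigma(g)=\Lambda_1(g)-\Lambda_{t^*}(g+S^*)+B(t^*)-B(1).
\]

Since $S^*\le4(t^*-1)$, we have $\Sigma'(g)=h(4-g)-h(4t^*-g-S^*)\ge0$. Now let $g\le3\sigma$. We have $\Lambda_1(g)\ge g/4$. Since $B$ falls at rate $h(4t)(2-v)$, we have $B(t^*)-B(1)\ge aS^*$. Since $|h'|\le1/30$ on $[3.9,\infty)$ and $g+S^*\le6\sigma$, we have $\Lambda_{t^*}(g+S^*)\le a(g+S^*)+2\sigma^2$. Thus $\Sigma(g)\ge gb-2\sigma^2$. By monotonicity,
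\[
\Sigma(g)\ge3\lambda\sigma b-25\sigma^2\ell\qquad(3\lambda\sigma\le g\le0.1).
\]
For $2.9\le x\le3t(\lambda)$, the difference $\nu^\La_\lambda([0,x])-F_1(x)$ equals the right-hand side multiplied by $(x-2.9)/\ell\in[0,1]$. If the right-hand side is negative, the required inequality follows from \eqref{eq:triv}. Otherwise it follows from \eqref{eq:surplus}. For $x\le2.9$ it is \eqref{eq:triv}.

\emph{The early team.} Cops outside the active interval never re-enter it. So $\alpha^\Ea=\mu_{1-\sigma}$ on $|x|<3(1-\sigma)$, which gives the required inequality there.

A cop who becomes inactive on the right at time $T-t$ ends at distance $S(t)$ beyond the point $3(1-\sigma)$. For $t\le t^*$, mass becomes inactive at rate $h(4(t-\sigma))(2-v)\ge a(2-v)$. Hence, for $z\le S^*$, mass at least $az$ ends within distance $z$ beyond that point. The same holds for $S^*<z\le3\sigma$. In that case $t^*=\bar t$, and the outer part of $\pi$, which has density $a$, supplies the missing mass $a(z-S^*)$.

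Let $x=3(1-\sigma)+z$ with $0\le z\le3(1-\lambda)\sigma$. Using $h(4-4\sigma)\le(1+\sigma)/4$, we get
\[
\nu^\Ea_\lambda([0,x])-\alpha^\Ea([0,x])\le zb+\frac{z\sigma}4-\Bigl(\frac{3(1-\lambda)\sigma b}{\ell}+25\sigma^2\Bigr)(x-2.9).
\]
Put $D=3(1-\lambda)\sigma$. Then $z\le D\le\ell$ and $x-2.9=\ell-D+z$, so $z\le D(x-2.9)/\ell$. Also $z\sigma/4\le\sigma^2\le25\sigma^2(x-2.9)$. The right-hand side is therefore not positive.
\end{proof}

Let $\Pi^\La_\lambda$ and $\Pi^\Ea_\lambda$ be the products, over the $d$ coordinates, of the densities $\nu^\La_\lambda$ and $\nu^\Ea_\lambda$. Either product alone may be much too small at a given point. The next lemma shows that their sum never is.

\begin{lemma}\label{lem:amgm}
There is an absolute constant $c>0$ such that $\Pi^\La_\lambda+\Pi^\Ea_\lambda\ge c\,\mu_{t(\lambda)}\od$ for all $\lambda\in[0,1]$.
\end{lemma}

\begin{proof}
Fix a coordinate and a point $x$ with $|x|\le3t(\lambda)$. The terms that contain $b$ cancel in the weighted average of the two densities. Since $h$ is convex,
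\[
(1-\lambda)\nu^\La_\lambda(x)+\lambda\nu^\Ea_\lambda(x)\ge\mu_{t(\lambda)}(x)-25\sigma^2 .
\]
Moreover $\mu_{t(\lambda)}(x)\ge1/4$, and both densities equal $(1+O(\sigma))\mu_{t(\lambda)}(x)$, with an absolute implied constant. The inequality $\log(1+u)\ge u-u^2$, valid for $|u|\le1/2$, then gives
\[
\nu^\La_\lambda(x)^{1-\lambda}\,\nu^\Ea_\lambda(x)^{\lambda}\ge e^{-O(\sigma^2)}\mu_{t(\lambda)}(x).
\]
Multiply over the coordinates and recall that $d\sigma^2\le1/16$. The lemma follows because $P+P'\ge P^{1-\lambda}P'^{\,\lambda}$ for all $P,P'\ge0$.
\end{proof}

Lemmas~\ref{lem:two} and~\ref{lem:amgm} show that the two teams can serve any one of the intermediate deadlines. We must still serve all of them with disjoint sets of cops. Let $\Gamma=10^6$, and take $d$ large enough that $\bar t>\Gamma^2$. Call a coordinate \emph{sprinting} if $t^*>\Gamma^2$ for one of its sides. In every other coordinate, $a\ge1/(4\Gamma)$ on both sides. The sprinting coordinates are known at time $T-1$.

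\begin{lemma}\label{lem:few}
Suppose that at most $d/1000$ coordinates are sprinting. Then at time $T-1$ the early and late teams contain disjoint teams $0,\dots,J-1$ such that team $j$ has posts distributed as $c'W\mu_{t_j}\od$. Here $c'>0$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $I$ be the set of coordinates that are not sprinting, and write $|x|_I=\max_{i\in I}|x_i|$. Define the disjoint shells
\[
Z_k=\{x:3t_{k+1}<|x|_I\le3t_k\}\quad(0\le k\le J-2),\qquad Z_{J-1}=\{x:|x|_I\le3t_{J-1}\}.
\]

\emph{Step 1: one class of cops for each shell.} Give each cop one rank in each coordinate, and use the same ranks for all $\lambda$. For a given team, coordinate and side, let $Q(\lambda)$ be the mass of $\nu^\La_\lambda$ or $\nu^\Ea_\lambda$ on that side. By Lemma~\ref{lem:two}, a cop whose ranks are all at most the corresponding values $Q(k/J)$ receives a post, which we call his $k$-post. The $k$-posts of the two teams together are distributed as $(W/6)(\Pi^\La_{k/J}+\Pi^\Ea_{k/J})$. Call a cop a \emph{candidate for $k$} if he has a $k$-post and it lies in $Z_k$.

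We claim that no cop is a candidate for more than $2\Gamma$ values of $k$. For the two teams, $Q(\lambda)$ equals
\[
F_1(3t(\lambda))+3\lambda\sigma b-25\sigma^2\ell\qquad\text{and}\qquad F_{1-\sigma}(3t(\lambda))-3(1-\lambda)\sigma b-25\sigma^2\ell
\]
respectively. In both cases, for a coordinate in $I$ and large $d$,
\[
Q'(\lambda)\le-\frac{3\sigma}4+3\sigma b+75\sigma^3=-3\sigma a+75\sigma^3\le-\frac{\sigma}{2\Gamma}.
\]
Suppose a cop is a candidate for both $k$ and $k'>k$. In some coordinate of $I$, his $k$-post is within $3\sigma/J$ of the end of the support, where the density is at most $1/3$. His rank $q$ in that coordinate therefore satisfies
\[
Q(k/J)-\frac\sigma J\le q\le Q(k'/J)\le Q(k/J)-\frac{(k'-k)\sigma}{2\Gamma J},
\]
and the first inequality is strict. Hence $k'-k<2\Gamma$, which proves the claim.

Let each cop join each class $k$ for which he is a candidate with probability $1/(2\Gamma)$, these events being disjoint. By Lemma~\ref{lem:amgm}, class $k$ can be thinned so that its posts are distributed as the restriction of $c''W\mu_{t_k}\od$ to $Z_k$, where $c''=c/(12\Gamma)$.

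\emph{Step 2: sharing each class.} Let $j\le k$ and $\Delta=t_j-t_k=(k-j)/(4d)$. For $|x|\le3t_k$,
\begin{equation}\label{eq:gain}
\frac{\mu_{t_k}(x)}{\mu_{t_j}(x)}\ge\sqrt{1+\Delta/4}\ge e^{\Delta/9}.
\end{equation}
Since the density $\mu_{t_j}$ decreases on the right side,
\[
\mu_{t_k}([2.8,3t_k])\ge\frac{3t_k-2.8}{3t_j-2.8}\,\mu_{t_j}([2.8,3t_j])\ge e^{-20\Delta}\mu_{t_j}([2.8,3t_j]).
\]
These two facts show that, after thinning on $(-2.8,2.8)$, we have $\mu_{t_k}\succeq e^{-20\Delta}\mu_{t_j}$.

Use this relation to assign new posts in the coordinates outside $I$, on which membership of $Z_k$ does not depend. Use \eqref{eq:gain} in the coordinates of $I$. The new posts of class $k$ have distribution at least
\[
c''W\exp\Bigl(\frac{\Delta|I|}9-20\Delta(d-|I|)\Bigr)\mu_{t_j}\od\ \ge\ c''We^{(k-j)/48}\mu_{t_j}\od\qquad\text{on }Z_k ,
\]
because $0.999/9-0.02\ge1/12$.

Now let a member of class $k$ join team $j\le k$ with probability $e^{-(k-j)/48}/49$, and only then give him his new post. These probabilities sum to at most one. Team $j$ receives at least $(c''/49)W\mu_{t_j}\od$ on each $Z_k$ with $k\ge j$. These shells cover the support of $\mu_{t_j}\od$, so we may take $c'=c''/49$.
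\end{proof}

The remaining case is handled by the third part of the original team.

\begin{lemma}\label{lem:many}
The third part has a strategy with the following property. If more than $d/1000$ coordinates are sprinting, then at time $T-1$ it contains disjoint teams $0,\dots,J-1$ such that team $j$ has formation $W\mu_{t_j}\od$.
\end{lemma}

\begin{proof}
The cops play the standard strategy for $T$ until the remaining time is $\Gamma^2$. Then, independently in each coordinate, a cop bets on the right with probability $10^{-4}$, bets on the left with probability $10^{-4}$, and otherwise continues the standard strategy.

Measure positions from the robber's location at the time of the bet. A cop who bets on the right and lies in $[3\Gamma^2/2,5\Gamma^2/2]$ walks to a uniformly random point of $[2\Gamma^2-6,2\Gamma^2+2]$. He has time to do so, as the distance is at most $\Gamma^2/2+6$. The measure $\mu_{\Gamma^2}$ gives the first interval mass at least $\Gamma/4$. So these cops produce density at least $10^{-4}\Gamma/32\ge3$ on the second interval. Bets on the left are symmetric.

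If $t^*>\Gamma^2$ on the right, then $S(\Gamma^2)<3\sigma$, and the robber ends at $2\Gamma^2-2-S(\Gamma^2)$. The second interval then contains all points within distance $3$ of him. Since $\mu_1\le1/2$, the factor of the final formation in a sprinting coordinate is at least $6\mu_1$. In every coordinate it is at least $(1-2\cdot10^{-4})\mu_1$. The final formation is therefore at least
\[
\frac W3\,(1-2\cdot10^{-4})^d\,6^{d/1000}\mu_1\od\ \ge\ \frac W3\,e^{d/1000}\mu_1\od .
\]
Finally, $\mu_{t_j}\le e^{\sigma}\mu_1$, so $\mu_{t_j}\od\le e^{J/4}\mu_1\od$. For large $d$ we have $e^{d/1000}\ge3Je^{J/4}$, and it suffices to split the team into $J$ equal parts and thin them.
\end{proof}

Combining Lemmas~\ref{lem:post}, \ref{lem:few} and~\ref{lem:many}, and undoing the rescaling, we obtain the division we wanted.

\begin{lemma}\label{lem:split}
There are absolute constants $d_0\ge8$ and $A>1$ such that the following holds for $d\ge d_0$ and $J=\lfloor\sqrt d\rfloor$. From a team with formation $W\mu_{\bar t}\od$ at time $T-\bar t$ one can form disjoint teams $0,\dots,J-1$ such that team $k$ has formation $(W/A)\mu_{\bar t/J}\od$ at time $T_k-\bar t/J$, where $T_k=T-k\bar t/(dJ)$.
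\end{lemma}

We can now state the main result. Its lower bound is Corollary~2.2 of \citet{Gillott}, according to which $f_d(n)=\Omega(n^{d/2})$ and $f_d(n)=O(n^{d/2+1})$ for every fixed $d$.

\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that, for every $d\ge2$, there are constants $c_d,C_d>0$ with
\[
c_d\,n^{d/2}\le f_d(n)\le C_d\,n^{d/2+C/\log d}\qquad\text{for all }n\ge1 .
\]
\end{theorem}

\begin{proof}
For $d<d_0$ the upper bound follows from Gillott's, provided that $C\ge\log d_0$. So let $d\ge d_0$. Fix $K\ge1$, and put $L=J^K$ and $N=dL$.

The random cop starts at a uniform point of $[-4N,4N]^d$. If $|r(0)|\le N$, the initial formation is at least $W\mu_N\od$ with $W=(4\sqrt N)^{-d}$. Apply Lemma~\ref{lem:split} with $T=\bar t=N$, then to each of the resulting teams, and so on for $K$ generations. This gives disjoint teams whose deadlines are
\[
N-\sum_{i=1}^Kk_iJ^{K-i},\qquad0\le k_i<J .
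\]
These are exactly the integers $N-L+1,\dots,N$. Each team has formation $WA^{-K}\mu_d\od$ when its remaining time is $d$.

Each team now plays the standard strategy until its remaining time is $1$. At that moment its active members have mass $2^dWA^{-K}$ and are within distance $3$ of the robber. They stand still and take their deadline as $\Theta$. At the deadline they are within distance $5$ of the robber. We have built an $(L,N,p)$-scheme with $p=A^{-K}(4N)^{-d/2}$, and
\[
\frac{\log(1/p)}{\log L}=\frac d2+\frac{\log A}{\log J}+\frac{d\log(4d)}{2K\log J}.
\]
The last term tends to zero as $K\to\infty$, and $J\ge d^{1/3}$. Lemma~\ref{lem:round} therefore gives the upper bound for any $C>3\log A$.
\end{proof}

Theorem~\ref{th:main} says that covering the robber at all times costs only a factor $n^{O(1/\log d)}$ more than covering him once. It improves on the exponent $d/2+1$ only when $d$ is very large. For the other dimensions we use a different scheme, in which a cop reads his deadline from his current distance to the robber.

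\begin{theorem}\label{th:all}
For every $d\ge3$ and $\varepsilon>0$, we have $f_d(n)=O(n^{(d+1)/2+\varepsilon})$.
\end{theorem}

\begin{proof}
For $x\ne0$ define
\begin{equation}\label{eq:rho}
\rho(x)=4\sqrt t\,\prod_{j=1}^dh(t+|x_j|),\qquad\text{where }t=|x|/3 .
\end{equation}
Let $L$ be large, $N=8L$ and $R=3L+3$. In this proof $c_1,c_2>0$ depend only on $d$.

The random cop starts at a uniform point of $[-7N,7N]^d$ and draws $s\in(0,R]$ with density $1/(2\sqrt{Rs})$. His deadline is $D=N-L+s\in[N/4,2N]$. Given $s$, the initial formation is at least $(14\sqrt N)^{-d}\mu_D\od$. He plays the standard strategy until time $N-L$. At that time the formation is at least
\[
c_1N^{-(d+1)/2}\int_0^Rs^{-1/2}\mu_s\od\,ds .
\]
For $|x|=3t\le R$, the values $s\in[t,2t]$ alone show that this density is at least $c_2N^{-(d+1)/2}\rho(x)$.

Lemma~\ref{lem:step} in the appendix shows that the formation $\rho$ can be maintained on a cube whose radius falls by $3$ in each round. In each round it also releases mass $d2^d$ within distance $5$ of the robber. Apply that lemma in each of the next $L$ rounds, and let $\Theta$ be the time at which a cop is released. This gives an $(L,N,p)$-scheme with $p\ge c_2N^{-(d+1)/2}$. Taking $L$ large in Lemma~\ref{lem:round} completes the proof.
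\end{proof}

\section{Conclusions}

We have shown that the exponent of Covering on $[n]^d$ is $d/2+O(1/\log d)$, and that it is at most $(d+1)/2$ for every $d\ge3$. In high dimension, cops who choose their deadlines adaptively can cover the robber at all times almost as cheaply as at a single time.

Two questions remain. The first is the true size of the error term. It cannot always be zero, since the planar lower bound of \citet{Gillott} exceeds $n^{d/2}$, and he notes that his argument extends to some higher dimensions. We do not know whether the error decays polynomially in $d$, or faster. The second concerns the ordinary grid with the $\ell_1$ metric. There the coordinates share one speed limit, so the product structure on which our construction rests is lost.

\appendix
\section*{Appendix}
\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Rounding down each coordinate of $X$ at integer times preserves both the speed limit and the guarantee of the scheme. So we may assume that $X(j)\in\Z^d$. We allow cops to leave $[n]^d$, and at the end project them onto it coordinatewise. The projection does not increase distances and fixes the robber's vertex.

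\emph{A composite cop.} Let $k\ge1$ be the least integer with $L^k\ge n$, and put $u_i=L^{k-i}$ for $1\le i\le k$. Take independent copies $(X_i,\Theta_i)$ of the scheme. Set $s_1=0$ and $o_1=0$. Copy $i$ plays against the phantom robber
\[
r_i(j)=\bigl\lfloor r(s_i+ju_i)/u_i\bigr\rfloor-o_i/u_i ,
\]
and we set
\[
s_{i+1}=s_i+(\Theta_i+1)u_i,\qquad o_{i+1}=o_i+u_iX_i(\Theta_i).
\]
By induction $o_i\in u_i\Z^d$, so $r_i$ is a robber path. For $0\le j\le\Theta_i$, the composite cop is to be at
\[
o_i+u_iX_i(j)+\sum_{m>i}u_mX_m(0)\qquad\text{at time }s_i+(j+1)u_i .
\]
The last position for copy $i$ equals the first position for copy $i+1$, so he stands still during $[s_i,s_i+u_i]$. Consecutive positions are at distance at most $u_i$, and each is known $u_i$ rounds before he must reach it. The moves are therefore legal. His starting point depends only on the seeds, and he ends at $o_{k+1}$ at time $s_{k+1}$.

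The sums $T=\sum_i(T_i+1)u_i$ with $N-L<T_i\le N$ represent each member of an interval of $L^k$ consecutive integers exactly once. Say that the composite cop \emph{succeeds for $T$} if, for every $i$,
\[
\Theta_i=T_i\qquad\text{and}\qquad|X_i(T_i)-r_i(T_i)|\le5 .
\]
Success of copy $i$ implies $|r(s_{i+1})-o_{i+1}|\le2u_i+u_i+5u_i=8u_i$. For $i<k$ this gives $|r_{i+1}(0)|\le8L\le N$. Also $|r_1(0)|\le L\le N$. Since the copies are independent, the cop succeeds for $T$ with probability at least $p^k$ against every fixed path in $[n]^d$. When he succeeds, he is within distance $8$ of the robber at time $T$.

\emph{Fixing the seeds.} Given $T$, the times $s_i$ on a successful run are determined. Success depends on the robber's path only through the list of points
\[
\bigl\lfloor r(s_i+ju_i)/u_i\bigr\rfloor,\qquad1\le i\le k,\quad0\le j\le T_i .
\]
At most $(n^d5^{dN})^k$ such lists can occur. The number of pairs formed by a time $T$ and a possible list is therefore $\exp(O(\log^2n))$. Take $O(p^{-k}\log^2n)$ independent composite cops, with a large enough implied constant. By the union bound, with positive probability every pair has a successful cop. Fix seeds for which this happens.

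Replace each cop by $17^d$ cops who move in parallel, at the offsets $\{-8,\dots,8\}^d$. We obtain a deterministic crew that covers every robber, however he chooses his moves, during $L^k$ consecutive rounds. Since $p^{-k}\le p^{-1}n^\gamma$, the crew has $O(n^\gamma\log^2n)$ members.

\emph{Playing forever.} A run lasts at most $2NL^k$ rounds. The crew can return to its starting points, which do not depend on the robber, in as many rounds again. So $4N$ crews in rotation can start a run at every multiple of $L^k$, and the intervals they cover tile the time axis. For the runs that start before time $0$, pretend that the robber stood at his initial vertex at all negative times. This determines where the cops are placed at time $0$.
\end{proof}

The last lemma uses the superposition principle \citep[Theorem~8.2.1]{AGS}, in the following form. Let $(m_\tau)_{0\le\tau\le1}$ be a weakly continuous family of probability measures on $\R^d$. Suppose that $\partial_\tau m+\operatorname{div}(Um)=0$ in the sense of distributions, for a bounded Borel vector field $U$. Then there is a random absolutely continuous curve $z$ such that $\dot z=U(\tau,z)$ for almost every $\tau$, and $z(\tau)$ has law $m_\tau$ for every $\tau$.

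\begin{lemma}\label{lem:step}
Let $d\ge3$ and $R\ge6$, and let $\rho$ be given by \eqref{eq:rho}. A team with formation $W\rho\,\mathbf 1_{|x|\le R}$ at an integer time can move so that, one round later, it splits into two teams. The first has formation $W\rho\,\mathbf 1_{|x|\le R-3}$. The second has mass at least $d2^dW$ within distance $5$ of the robber.
\end{lemma}

\begin{proof}
Let $v\in[-2,2]^d$ be the robber's move, which the cops know. For $i\in[d]$ and $s=\pm1$, consider the sector $\{x:sx_i=|x|\}$. On it we use the coordinates $t=|x|/3$ and $u_j=F_t(x_j)\in[-\sqrt t,\sqrt t\,]$ for $j\ne i$. Since $4\sqrt t\,h(4t)=1$,
\[
\rho(x)\,dx=3\,dt\prod_{j\ne i}du_j .
\]
Define a relative velocity field $V$ on this sector by
\[
\dot t=-\frac{1+sv_i}{3},\qquad\dot u_j=-\frac{v_j}{4\sqrt t}.
\]
In these coordinates the field has zero divergence, so $\operatorname{div}(\rho V)=0$ inside the sector. The absolute velocity in coordinate $i$ is $-s$. In coordinate $j\ne i$ it is $\frac12v_j(1-|y_j|)+\dot t\,y_j$, where $y_j=u_j/\sqrt t$. Since $|\dot t|\le1$, we have $|V+v|\le1$.

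For $i\ne j$, the sectors $(i,s)$ and $(j,s')$ share a face. From both sides, it is parametrised by $t$ and the $u_l$ with $l\ne i,j$. The flux out of the first sector through this face, per unit of $dt\prod_ldu_l$, is
\[
3\,\frac{d}{d\tau}\bigl(s'u_j-\sqrt t\,\bigr)=\frac{2+2sv_i-3s'v_j}{4\sqrt t}.
\]
Adding the flux out of the second sector gives $(4-sv_i-s'v_j)/(4\sqrt t)\ge0$. The flux through the boundary of a cube of radius $\delta$ is $O(\delta^{(d-1)/2})$, so there is no source at the origin. Hence $\operatorname{div}(\rho V)=-\kappa$ for a nonnegative measure $\kappa$. Its mass in the cube $|x|\le3$ equals the net inflow through the boundary of that cube, which is
\[
\sum_{i,s}(1+sv_i)\,2^{d-1}=d2^d .
\]

During the round, for $0\le\tau\le1$, consider the measure $\rho\,\mathbf 1_{|x|\le R-3\tau}$ centred at the robber. It satisfies the continuity equation with velocity $V+v$, apart from two nonnegative sinks. One is $\kappa$. The other is on the shrinking boundary, and is nonnegative because $|V|\le3$. Leave all the mass absorbed by the sinks at rest where it was absorbed, and let $m_\tau$ be the sum of the moving and the resting mass. Then $m_\tau$ has constant finite total mass and solves the continuity equation with a field of norm at most one.

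After normalising, the superposition principle gives trajectories of speed at most one that carry $m_0$ to $m_1$. Each cop follows such a trajectory, drawn conditionally on his starting point. At the end of the round we split the team according to the decomposition of $m_1$ into moving and resting mass. Mass at least $d2^d$ was absorbed within distance $3$ of the robber, and it ends within distance $5$ of him. Multiplying by $W$ completes the proof.
\end{proof}

\end{document}
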